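\documentclass{article}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Optimisation Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\sign}{sign}

\title{The exact region between Chatterjee's and Spearman-type\\ rank correlations for arbitrary predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ansari and Rockel determined the attainable pairs of Chatterjee's $\xi(X,Y)$ and Spearman's $\rho(X,Y)$ for continuous random variables $X$ and $Y$. We remove the assumptions on $X$, which may have ties or be a vector, and allow any score $g(X)$ in place of its rank. The resulting exact region is convex and bounded by infinitely many algebraic arcs. Its boundary is attained only by additive models with uniform noise whose signal lives on two interlaced lattices. For Spearman's rho itself, ties in $X$ raise the maximum of $\rho-\xi$ from $0.4$ to exactly $\frac12-\frac{\sqrt3}{18}$. Moreover, we determine both boundaries of the exact region of $\xi$ and the copula correlation ratio $\eta$, for which only enclosures were known. In particular, $\rho^2\le\eta\le2\xi-\xi^2$. The proofs use a concave maximisation problem for the law of the signal and an explicit dual function for two-point conditional laws.
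\end{abstract}

\section{Introduction and main results}\label{sec1}

Spearman's rho correlates the rank of a response $Y$ with the rank of a predictor $X$. In applications, predictors often have ties, are categorical or have several components, and one then replaces their rank by a numerical score. Throughout, $Y$ has a continuous distribution function $F_Y$, we write $V:=F_Y(Y)$, and $X$ is a random element of any standard Borel space. A \emph{score} is a measurable real function $g$ with $0<\Var g(X)<\infty$, and we set
\[
 \rho_g(X,Y):=\Corr\bigl(g(X),V\bigr).
\]
For real, non-constant $X$, the mid-rank score $g(t)=\frac12(F_X(t-)+F_X(t))$ gives Spearman's $\rho(X,Y)$.

Chatterjee's rank correlation \cite{Ch,AC,DSS} requires no score. It is defined by
\begin{equation}\label{eq:xi}
 \xi(X,Y):=\frac{\int\Var(P(Y\ge y\mid X))\de P^Y(y)}{\int\Var(\ind_{\{Y\ge y\}})\de P^Y(y)},
\end{equation}
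and it ranges from $0$ for independence to $1$ for functional dependence of $Y$ on $X$.

For real $X$ with a continuous distribution function, Ansari and Rockel \cite[Theorem~1]{AR1} proved that the attainable pairs $(\xi,\rho)$ form the set $\{(x,y):x\in[0,1],\ |y|\le M_x\}$, where $M_1=1$ and
\begin{equation}\label{eq:M}
 (x,M_x)=\begin{cases}
 \bigl(\frac{b^2}{2}-\frac{b^3}{5},\ b-\frac{3b^2}{10}\bigr),&0\le b\le1,\\[1ex]
 \bigl(1-\frac1b+\frac{3}{10b^2},\ 1-\frac1{2b^2}+\frac1{5b^3}\bigr),&b\ge1.
 \end{cases}
\end{equation}
They deduced that $\rho-\xi\le0.4$. As we shall see, both bounds fail when $X$ has ties. This raises the question of what $\xi$ implies about $\rho_g$ when nothing is assumed on $X$ and $g$.

Our first main result answers it. Every $x\in[0,1)$ can be written in exactly one way as
\begin{equation}\label{eq:x}
 x=1-\frac1n+\frac{3\delta^2-2\delta^3}{n(n+1)},\qquad n\in\{1,2,\dots\},\quad\delta\in[0,1).
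\end{equation}
With these parameters, put
\begin{equation}\label{eq:H}
 H_x:=2x-x^2-\frac{4\delta^3(1-\delta)^3}{n^2(n+1)^2},\qquad\text{and}\qquad H_1:=1.
\end{equation}
Let $\mu_{n,\delta}$ be the probability measure with
\begin{equation}\label{eq:mu}
 \text{mass }\frac{n-k}{n(n+1)}\text{ at }k\quad\text{and}\quad\text{mass }\frac{k+1}{n(n+1)}\text{ at }k+\delta,\qquad k=0,\dots,n-1,
\end{equation}
where the two masses add up if $\delta=0$. Finally, let $\theta$ be a real measurable function of $X$, let $W$ be uniform on $(0,1)$ and independent of $X$, and put $Z=\theta+W$. We say that $(X,Y)$ follows the \emph{additive model with signal $\theta$} if $(X,V)$ has the law of $(X,F_Z(Z))$.

\begin{theorem}[Exact region for arbitrary predictors]\label{thm1}
Over all pairs $(X,Y)$ and all scores $g$,
\[
 \bigl\{(\xi(X,Y),\rho_g(X,Y))\bigr\}=\bigl\{(x,y):x\in[0,1],\ |y|\le\sqrt{H_x}\bigr\},
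\]
and this set is convex. For $x\in(0,1)$ as in \eqref{eq:x}, we have $(\xi,\rho_g)=(x,\sqrt{H_x})$ if and only if $(X,Y)$ follows the additive model with a signal $\theta\sim\mu_{n,\delta}$ that is an increasing affine function of $g(X)$.
\end{theorem}

The extremal scores are discrete, so $M_x<\sqrt{H_x}$ for all $x\in(0,1)$; see Table~\ref{tab}. For many values of $x$ they are mid-ranks, and the new bound is then exact for Spearman's rho itself.

\begin{corollary}[Spearman's rho with ties]\label{cor1}
Let $X$ range over all real, non-constant random variables. Then $|\rho(X,Y)|\le\sqrt{H_{\xi(X,Y)}}$, and the following hold.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For $x\in(0,1)$, the bound is attained at $\xi=x$ if and only if $n=1$ or $\delta\in\{0,\frac{n+1}{2n+1}\}$. In these cases, $\rho$ attains all of $[-\sqrt{H_x},\sqrt{H_x}]$. In particular, for $\xi\le\frac12$ the exact $\xi$-$\rho$-region is given by
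\[
 \xi=\tfrac12(3\delta^2-2\delta^3),\qquad|\rho|\le\sqrt3\,\bigl(\delta-\tfrac12\delta^2\bigr),\qquad\delta\in[0,1].
\]
\item The maximum of $\rho-\xi$ is $\frac12-\frac{\sqrt3}{18}=0.4037\ldots$ It is attained for $X$ uniform on $\{0,1/\sqrt3\}$ and $Y=X+W$.
\end{enumerate}
\end{corollary}

The supremum of $\rho_g^2$ over all scores is the copula correlation ratio \cite{SE},
\[
 \eta(X,Y):=12\Var\bigl(\E[V\mid X]\bigr),
\]
which is the share of the variance of $V$ explained by $X$. Theorem~\ref{thm1} thus identifies $H_\xi$ as the largest possible value of $\eta$. Our second main result gives the smallest one. For $\kappa\ge0$ and $\alpha\in[0,\frac\pi2]$, let
\begin{equation}\label{eq:K}
 R(\alpha):=\sqrt{\kappa^2+1+\sin2\alpha},\qquad
 J:=\int_0^{\pi/2}\frac{1+\sin2\alpha}{2R(\alpha)}\de\alpha,\qquad
 K:=\frac1{\kappa+\sqrt{1+\kappa^2}+J},
\end{equation}
and
\begin{equation}\label{eq:low}
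 x_\kappa:=1-3K^2\int_0^{\pi/2}\frac{\kappa+R}{R}\sin2\alpha\de\alpha,\qquad
 y_\kappa:=1-6K^3\int_0^{\pi/2}\frac{(\kappa+R)^2}{R}\sin2\alpha\de\alpha.
\end{equation}
We show in Section~\ref{sec6} that the points $(x_\kappa,y_\kappa)$ form the graph of a function $x\mapsto L_x$ on $[\frac14,1)$ with $L_{1/4}=0$. We extend it by $L_x:=0$ for $x<\frac14$ and $L_1:=1$.

\begin{theorem}[Exact $\xi$-$\eta$-region]\label{thm2}
We have
\[
 \mathcal S:=\bigl\{(\xi(X,Y),\eta(X,Y))\bigr\}=\bigl\{(x,y):x\in[0,1],\ L_x\le y\le H_x\bigr\}.
\]
The set $\mathcal S$ is convex, and each of its points is attained by a bivariate copula. The attainable triples $(\xi,\eta,\rho_g)$ are exactly the $(x,y,z)$ with $(x,y)\in\mathcal S$ and $z^2\le y$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item By \eqref{eq:H}, every predictor and every score satisfy
\[
 \rho_g^2\le\eta\le2\xi-\xi^2.
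\]
The second inequality can be an equality only for $\xi\in\{0,\frac12,\frac23,\frac34,\dots\}\cup\{1\}$. The maximum of $\eta-\xi$ is $\frac14$.
\item The closest earlier result on $\mathcal S$ is due to Ansari and Rockel \cite[Theorem~2.6]{AR2}. They prove
\begin{equation}\label{eq:old}
 \max\bigl\{0,\tfrac{2\sqrt3}{9}(1+2\xi)^{3/2}-1\bigr\}\le\eta\le\min\{\overline\varrho(\xi),2\xi\},
\end{equation}
where $\overline\varrho(x)$ is the largest Spearman's rho of a copula with footrule $x$. They point out that this enclosure is not sharp, and they also construct an inner enclosure. Theorem~\ref{thm2} closes the gap on both sides.
\item Siburg \cite[Theorem~4.4]{Si} extended the upper boundary in \eqref{eq:M} to spectral dependence measures. In our terms, this gives the sharp bound for each \emph{fixed} bounded law of the score. Proposition~\ref{prop1} and Corollary~\ref{cor2} below are a probabilistic form of that result, and they contain \eqref{eq:M} as the case of a uniform score. The new step for Theorem~\ref{thm1} is the exact optimisation over the law of the score.
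\item For the values $x>\frac12$ not listed in Corollary~\ref{cor1}(i), we do not determine the supremum of the mid-rank coefficient $\rho$. It lies between $M_x$ and $\sqrt{H_x}$. Theorems~\ref{thm1} and~\ref{thm2} are exact for every $x$.
\end{enumerate}
\end{remark}

\begin{table}[t]
\caption{Upper bounds for $|\rho_g|$ at $\xi=x$, rounded to three decimals.}\label{tab}
\centering
\begin{tabular}{lcccc}
\toprule
$x$&$0.1$&$0.3$&$0.5$&$0.75$\\
\midrule
$M_x$ (rank of a continuous $X$ only)&$0.425$&$0.700$&$0.858$&$0.967$\\
$\sqrt{H_x}$ (all $X$ and $g$, exact)&$0.426$&$0.704$&$0.866$&$0.968$\\
Bound from \eqref{eq:old} (all $X$ and $g$)&$0.447$&$0.775$&$0.913$&$0.979$\\
\bottomrule
\end{tabular}
\end{table}

The continuity of $F_Y$ is our only remaining assumption. Without it, no bound of the above type holds.

\begin{example}[Ties in $Y$ allow $\xi\to0$ and $\rho\to1$]
Let $Y$ take the values $1,-1,0$ with probabilities $\varepsilon^2$, $\varepsilon^3$, $1-\varepsilon^2-\varepsilon^3$, and let $X=\ind_{\{Y=1\}}$. As $\varepsilon\to0$, the numerator in \eqref{eq:xi} is $\varepsilon^4+O(\varepsilon^6)$ and the denominator is $\varepsilon^3+O(\varepsilon^4)$. Hence $\xi\to0$. Up to an additive constant, twice the mid-rank of $Y$ is $(1-\varepsilon^3)X-(1-\varepsilon^2)\ind_{\{Y=-1\}}$. The variances of these two terms are of order $\varepsilon^2$ and $\varepsilon^3$, so the correlation of the mid-ranks of $X$ and $Y$ tends to $1$.
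\end{example}

A model for results on exact regions is the solution of the Kendall--Spearman problem in \cite{SPT}. Following \cite{AR1}, Chatterjee's coefficient has been compared with Spearman's footrule \cite{R1}, Blest's coefficient \cite{R2} and Blomqvist's beta \cite{OR}, and with Kendall's tau under positive dependence \cite{R3}. All these comparisons concern copulas, so the predictor enters through a uniformly distributed rank.

Section~\ref{sec2} collects representations of the three coefficients. Section~\ref{sec3} reduces the upper boundary to a concave problem and states its solution. Section~\ref{sec4} describes the additive models. The results of these sections, Theorem~\ref{thm1} and Corollary~\ref{cor1} are proved in Section~\ref{sec5}, and Theorem~\ref{thm2} is proved in Section~\ref{sec6}.

\section{Basic dependence concepts}\label{sec2}

A prime on a random variable denotes an independent copy. The variable $W$ is always uniform on $(0,1)$ and independent of $X$. Let $Q(X,\cdot)$ be the conditional quantile function of $V$ given $X$, so that $(X,Q(X,W))$ has the law of $(X,V)$. Let $\widetilde V$ be a conditionally independent copy of $V$ given $X$. The following representations are known; see \cite{AR2} for (i) and \cite[Section~4.1]{Si} for an equivalent form of (ii).

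\begin{lemma}[Representations]\label{lem1}
\leavevmode
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\xi=1-3\,\E|V-\widetilde V|$ and $\eta=1-6\,\E(V-\widetilde V)^2$.
\item $\xi=1-12\Cov(W,Q(X,W))$.
\item $\rho_g^2\le\eta$, with equality if and only if $\E[V\mid X]$ is an affine function of $g(X)$.
\end{enumerate}
\end{lemma}

The next lemma allows us to concentrate on the boundary of $\mathcal S$.

\begin{lemma}\label{lem2}
The set $\mathcal S$ of attainable pairs $(\xi,\eta)$ is convex, and each of its points is attained by a bivariate copula. If $(x,y)\in\mathcal S$ and $z^2\le y$, then $(x,y,z)$ is an attainable value of $(\xi,\eta,\rho_g)$.
\end{lemma}

We also use the classical rearrangement inequality in the following form.

\begin{lemma}\label{lem3}
Let $A$ and $Z$ be integrable, let $F_Z$ be continuous, and let $(A',Z')$ be an independent copy of $(A,Z)$.
\begin{enumerate}[label=(\roman*),font=\upshape]
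\item $\Cov(A,F_Z(Z))=\frac14\E[(A-A')\sign(Z-Z')]$.
\item If $U$ is uniform on $(0,1)$, then $\Cov(Z,U)\le\frac14\E|Z-Z'|$, with equality if and only if $U=F_Z(Z)$ almost surely.
\end{enumerate}
\end{lemma}

\section{A concave maximisation problem}\label{sec3}

By Lemma~\ref{lem1}(ii), $1-\xi$ is a covariance with the noise $W$. Adding a covariance with a function of $X$ produces a single covariance, to which Lemma~\ref{lem3} applies.

\begin{proposition}[Optimality of additive models]\label{prop1}
Let $\theta$ be a square-integrable function of $X$, and let $Z=\theta+W$. Then
\[
 12\Cov(\theta,V)-\xi(X,Y)\le3\,\E|Z-Z'|-1,
\]
with equality if and only if $(X,Y)$ follows the additive model with signal $\theta$.
\end{proposition}

For $b>0$, choose $\theta=b\,\E[V\mid X]$. Then $12\Cov(\theta,V)=b\eta$ and $12\Var\theta=b^2\eta$. Subtracting $\frac b2\eta=\frac6b\Var\theta$ from both sides of the inequality gives
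\begin{equation}\label{eq:red}
 \frac b2\,\eta-\xi\le3\Bigl(\E|Z-Z'|-\frac2b\Var\theta\Bigr)-1.
\end{equation}
The right-hand side depends only on the law of $\theta$. This leads to the following problem.

\begin{problem}\label{opt}
Over all laws $\mu$ on $\mathbb R$ with finite variance, maximise
\[
 \Phi_b(\mu):=\E|Z-Z'|-\frac2b\Var\theta,\qquad\text{where }\theta\sim\mu\text{ and }Z=\theta+W.
\]
\end{problem}

Maximising the convex functional $\eta$ over copulas is not a convex problem. In contrast, $\Phi_b$ is translation invariant and concave on the laws with a given mean. Indeed, the variance is affine there, and $\E|Z-Z'|=2\int F_Z(1-F_Z)$ is concave. Fixing the mean for this purpose is a device from the study of interaction energies; see \cite{Lo,Fr}.

\begin{theorem}[Solution to Optimisation Problem~\ref{opt}]\label{thm3}
Let $x\in[0,1)$ have the parameters $n,\delta$ in \eqref{eq:x}, and put
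\begin{equation}\label{eq:b}
 b:=\frac{n(n+1)}{n+1-\delta}.
\end{equation}
\begin{enumerate}[label=(\roman*),font=\upshape]
\item The maximisers of $\Phi_b$ are $\mu_{n,\delta}$ and its translates.
\item Every pair $(X,Y)$ satisfies $\eta\le H_x+\frac2b(\xi-x)$. Equality holds if and only if $(X,Y)$ follows the additive model with a signal of law $\mu_{n,\delta}$.
\end{enumerate}
\end{theorem}

\section{Properties of the additive models}\label{sec4}

Let $\Lambda(t):=(1-|t|)_+$ be the density of $W-W'$. For a law $\mu$, write $(\Lambda*\mu)(t):=\int\Lambda(t-u)\,\mu(\mathrm du)$.

\begin{proposition}[Rank correlations]\label{prop2}
Let $(X,Y)$ follow the additive model with a square-integrable signal $\theta\sim\mu$. With $d:=\min\{|\theta-\theta'|,1\}$, we have
\[
 \xi=\E[3d^2-2d^3],\qquad
 \Cov(\theta,V)=\tfrac14\E\bigl[|\theta-\theta'|(2d-d^2)\bigr],\qquad
 \E[V\mid X]=\int_{-\infty}^{\theta}(\Lambda*\mu)(t)\de t.
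\]
\end{proposition}

\begin{corollary}[Prescribed law of the score]\label{cor2}
Let $g(X)$ have variance $\sigma^2$, and let $b>0$. Put $\Delta:=|g(X)-g(X')|$ and $d:=\min\{b\Delta,1\}$. Then
\[
 \xi\le\E[3d^2-2d^3]\quad\Longrightarrow\quad|\rho_g|\le\frac{\sqrt3}{2\sigma}\,\E[\Delta(2d-d^2)].
\]
Both inequalities are equalities in the additive model with signal $b\,g(X)$.
\end{corollary}

If $g(X)$ is uniform on $(0,1)$, then $\Delta$ has density $2(1-t)$ on $(0,1)$, and the two bounds evaluate to the pair in \eqref{eq:M}. The diagonal band copula $C_b$ of \cite{AR1} is the copula of $(U,bU+W)$ for a uniform $U$ independent of $W$.

The measures $\mu_{n,\delta}$ are distinguished by the fact that $\Lambda*\mu_{n,\delta}$ is constant on the convex hull of their support. Discrete measures with this property are familiar from best linear estimation under a triangular covariance kernel; see \cite{DPZ}. We verify the property directly.

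\begin{proposition}[Signals on two lattices]\label{prop3}
Let $x,n,\delta,b$ be as in Theorem~\ref{thm3}, and put $a:=n-1+\delta$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item The measure $\mu_{n,\delta}$ is supported in $[0,a]$ and symmetric about $a/2$. Moreover, $\Lambda*\mu_{n,\delta}\le1/b$ on $\mathbb R$, with equality on $[0,a]$.
\item In the additive model with signal $\theta\sim\mu_{n,\delta}$,
\[
 \E[V\mid X]=\frac12+\frac{\theta-a/2}{b},\qquad\xi=x,\qquad\eta=H_x.
\]
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

\subsection{Proofs of Lemmas~\ref{lem1}--\ref{lem3}}

\begin{proof}[Proof of Lemma~\ref{lem1}]
(i) Let $h_v:=P(V\le v\mid X)$, so that $\E h_v=v$. Since $F_Y$ is continuous, the denominator in \eqref{eq:xi} is $\frac16$. Hence
\[
 \xi=6\int_0^1\Var h_v\de v=1-6\int_0^1\E[h_v(1-h_v)]\de v=1-3\,\E|V-\widetilde V|.
\]
Further, $\E(V-\widetilde V)^2=2\,\E\Var(V\mid X)=(1-\eta)/6$.

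(ii) Since $Q(X,\cdot)$ is non-decreasing,
\[
 \E|V-\widetilde V|=\E\bigl[(Q(X,W)-Q(X,W'))\sign(W-W')\bigr]=2\,\E[Q(X,W)(2W-1)].
\]
The last expression is $4\Cov(W,Q(X,W))$.

(iii) Apply the Cauchy--Schwarz inequality to $\Cov(g(X),V)=\Cov(g(X),\E[V\mid X])$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Given two pairs $(X_0,V_0)$ and $(X_1,V_1)$ and an independent Bernoulli variable $I$, take $X=(I,X_I)$ and $Y=V_I$. Both expectations in Lemma~\ref{lem1}(i) are affine in $P(I=1)$. Thus $\mathcal S$ is convex.

Now let $(X,Y)$ have $(\xi,\eta)=(x,y)$, and let $G$ be standard normal and independent of $(X,Y)$. Replacing $X$ by $(X,G)$ does not change the conditional law of $V$, so it preserves $\xi$ and $\eta$. A Borel isomorphism onto $\mathbb R$ turns $(X,G)$ into a real variable without atoms that generates the same $\sigma$-field. Hence $(x,y)$ is attained by a copula. If $y>0$, the score
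\[
 g(X,G)=\cos t\cdot\frac{\E[V\mid X]-1/2}{\sqrt{y/12}}+\sin t\cdot G
\]
gives $\rho_g=\sqrt y\cos t$ for any $t$. If $y=0$, take $g(X,G)=G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Statement (i) follows from $2F_Z(Z)-1=\E[\sign(Z-Z')\mid A,Z]$ by symmetrisation.

For (ii), let $U_0:=F_Z(Z)$ and let $q$ be the quantile function of $Z$. Then $q$ is strictly increasing and $Z=q(U_0)$ almost surely. The bounded function $\Gamma(u):=\int_{1/2}^uq(t)\de t$ satisfies
\[
 \Gamma(U)-\Gamma(U_0)\ge Z\,(U-U_0),
\]
with strict inequality on $\{U\ne U_0\}$. The left-hand side has mean zero. Hence $\Cov(Z,U)\le\Cov(Z,U_0)$, with equality exactly when $U=U_0$ almost surely. Now apply (i) with $A=Z$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop1}--\ref{prop3} and Corollary~\ref{cor2}}

\begin{proof}[Proof of Proposition~\ref{prop1}]
The variable $Z$ has a density, and $Q(X,W)$ is uniform. Lemmas~\ref{lem1}(ii) and~\ref{lem3}(ii) give
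\[
 12\Cov(\theta,V)+1-\xi=12\Cov\bigl(\theta+W,Q(X,W)\bigr)\le3\,\E|Z-Z'|.
\]
Equality holds if and only if $Q(X,W)=F_Z(Z)$ almost surely. This identity implies that $(X,Y)$ follows the additive model. Conversely, in the additive model the non-decreasing function $w\mapsto F_Z(\theta+w)$ is a conditional quantile function of $V$, so the identity holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
As just noted, $Q(X,W)=F_Z(Z)$. We have $Z-Z'=\theta-\theta'+D$, where $D=W-W'$ has density $\Lambda$ and is independent of $\theta-\theta'$. For $z\in\mathbb R$ and $e=\min\{|z|,1\}$,
\[
 \E[D\sign(z+D)]=2\int_e^1t(1-t)\de t=\frac{1-3e^2+2e^3}{3},\qquad
 \E\sign(z+D)=(2e-e^2)\sign z.
\]
Lemma~\ref{lem3}(i) with $A=W$, combined with Lemma~\ref{lem1}(ii), gives the formula for $\xi$. Lemma~\ref{lem3}(i) with $A=\theta$ gives the covariance. Finally, $\E[V\mid X]=P(\theta'+W'-W\le\theta\mid X)$, and $\theta'+W'-W$ has density $\Lambda*\mu$.
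\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Apply Proposition~\ref{prop1} with $\theta=\pm b\,g(X)$. The law of $Z-Z'$ does not depend on the sign. Hence $\sqrt{12}\,b\sigma|\rho_g|-\xi$ is at most its value in the additive model with signal $b\,g(X)$. Proposition~\ref{prop2} gives $\xi$ and $\rho_g$ in that model.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
Write $N:=n(n+1)$ and $s:=3\delta^2-2\delta^3$. Let $B$ satisfy $P(B=k)=2(n-k)/N$ for $k=0,\dots,n-1$.

(i) By \eqref{eq:mu}, $\mu_{n,\delta}$ is the average of the laws of $B$ and $a-B$. This gives the support and the symmetry. It also gives
\[
 N(\Lambda*\mu_{n,\delta})(t)=f(t)+f(a-t),\qquad f(t):=\sum_{k=0}^{n-1}(n-k)\Lambda(t-k).
\]
The function $f$ is non-decreasing on $(-\infty,0]$ and equals $(n-t)_+$ on $[0,\infty)$. Since $a\le n$, we obtain $f(t)+f(a-t)=2n-a=N/b$ on $[0,a]$. On $(-\infty,0]$ both summands are non-decreasing in $t$, so their sum is at most $N/b$. The half-line $[a,\infty)$ follows by symmetry.

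(ii) The formula for $\E[V\mid X]$ follows from (i) and Proposition~\ref{prop2}.

Next, $1-\xi=\E\varphi(d)$ with $\varphi(d)=1-3d^2+2d^3$. Here $\varphi(0)=1$, $\varphi(\delta)=1-s$, $\varphi(1-\delta)=s$ and $\varphi(1)=0$. Regard the $2n$ atoms in \eqref{eq:mu} as distinct, even if $\delta=0$. The distance $|\theta-\theta'|$ is at least $1$ unless $\theta$ and $\theta'$ are the same atom, form a pair $\{k,k+\delta\}$, or form a pair $\{k+\delta,k+1\}$. These three events have probabilities
\[
 \frac2{N^2}\sum_{j=1}^nj^2=\frac{2n+1}{3N},\qquad
 \frac2{N^2}\sum_{j=1}^nj(n+1-j)=\frac{n+2}{3N},\qquad
 \frac2{N^2}\sum_{j=1}^{n}j(n-j)=\frac{n-1}{3N}.
\]
Therefore
\[
 1-\xi=\frac{(2n+1)+(n+2)(1-s)+(n-1)s}{3N}=\frac{n+1-s}{N}=1-x.
\]

Finally, $\E B=(n-1)/3$ and $\E B^2=n(n-1)/6$, so
\[
 12\Var\theta=12\,\E(B-a/2)^2=n^2-1+2(n-1)\delta+3\delta^2.
\]
Since $\eta=12\Var\theta/b^2$, we get
\begin{equation}\label{eq:eta}
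 N^2\eta=(n+1-\delta)^2\bigl(n^2-1+2(n-1)\delta+3\delta^2\bigr).
\end{equation}
On the other hand, $N^2H_x=N^2-(n+1-s)^2-4\delta^3(1-\delta)^3$. Both polynomials in $\delta$ equal $(n+1)^2(n^2-1)$ at $\delta=0$, and both have derivative $12\delta(1-\delta)(n+1-\delta)$. Hence $\eta=H_x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

\begin{proof}
(i) Let $\theta\sim\mu$ and $\theta_*\sim\mu_{n,\delta}$, and put $Z=\theta+W$ and $Z_*=\theta_*+W_*$. Here $W_*$ is uniform on $(0,1)$, and $\theta,\theta_*,W,W_*$ are independent. After translating $\mu$, we may assume $\E\theta=a/2=\E\theta_*$.

Define $\Psi(t):=\E|t+W-Z_*|$. The variable $Z_*-W$ has the continuous density $\Lambda*\mu_{n,\delta}$, which is symmetric about $a/2$. Thus $\Psi''=2\Lambda*\mu_{n,\delta}$ and $\Psi'(a/2)=0$. By Proposition~\ref{prop3}(i),
\[
 \Psi(t)\le\Psi(a/2)+\frac{(t-a/2)^2}{b}\quad\text{for all }t,\qquad\text{with equality on }[0,a].
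\]
Taking expectations yields
\begin{equation}\label{eq:pot}
 \E|Z-Z_*|-\frac1b\Var\theta\le\Psi(a/2)=\E|Z_*-Z_*'|-\frac1b\Var\theta_*.
\end{equation}
From $\E|Z-Z_*|=\int\bigl(F_Z(1-F_{Z_*})+F_{Z_*}(1-F_Z)\bigr)$ we obtain Cram\'er's identity
\[
 \E|Z-Z'|=2\,\E|Z-Z_*|-\E|Z_*-Z_*'|-2\int(F_Z-F_{Z_*})^2.
\]
Together with \eqref{eq:pot}, it gives
\[
 \Phi_b(\mu)\le\Phi_b(\mu_{n,\delta})-2\int(F_Z-F_{Z_*})^2.
\]
So $\mu_{n,\delta}$ is a maximiser, and any maximiser with mean $a/2$ satisfies $F_Z=F_{Z_*}$. The characteristic function of $W$ has only isolated zeros, so this forces $\mu=\mu_{n,\delta}$.

(ii) By \eqref{eq:red} and (i),
\begin{equation}\label{eq:line}
 \frac b2\,\eta-\xi\le3\,\Phi_b(\mu_{n,\delta})-1.
\end{equation}
Equality holds if and only if $(X,Y)$ follows the additive model with signal $b\,\E[V\mid X]$ and the law of this signal is a translate of $\mu_{n,\delta}$. Translating a signal does not change the model, so equality implies the condition in (ii).

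Conversely, suppose that $(X,Y)$ follows the additive model with a signal $\theta\sim\mu_{n,\delta}$. By Proposition~\ref{prop3}(ii), $b\,\E[V\mid X]$ is a translate of $\theta$, so equality holds in \eqref{eq:line}. Since $(\xi,\eta)=(x,H_x)$ in this model, the right-hand side of \eqref{eq:line} equals $\frac b2H_x-x$.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm1} and of Corollary~\ref{cor1}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Lemma~\ref{lem1}(iii) and Theorem~\ref{thm3}(ii) with $x=\xi$ give $\rho_g^2\le\eta\le H_\xi$. For $\xi=1$, the second inequality is trivial. Every point $(x,H_x)$ belongs to $\mathcal S$, by Proposition~\ref{prop3}(ii) for $x<1$ and by taking $X=Y$ for $x=1$. Lemma~\ref{lem2} then shows that all values $|\rho_g|\le\sqrt{H_x}$ occur at $\xi=x$.

As the upper boundary of the convex set $\mathcal S$, the function $H$ is concave. Hence $\sqrt H$ is concave, and the region is convex.

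Let $x\in(0,1)$, so that $H_x>0$ by \eqref{eq:eta}. By Lemma~\ref{lem1}(iii), $(\xi,\rho_g)=(x,\sqrt{H_x})$ holds if and only if $(\xi,\eta)=(x,H_x)$ and $\E[V\mid X]$ is an increasing affine function of $g(X)$. Theorem~\ref{thm3}(ii) and Proposition~\ref{prop3}(ii) turn this into the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The inequality is a special case of Theorem~\ref{thm1}.

(i) Replacing $Y$ by $-Y$ preserves $\xi$ and changes the sign of $\rho$. By Theorem~\ref{thm1}, the bound is therefore attained if and only if $\mu_{n,\delta}$ is an increasing affine image of the law of a mid-rank variable. Such a law has an atom of mass $p$ at the centre of each jump interval of $F_X$ of length $p$, and it is Lebesgue measure on the rest of $[0,1]$. So the condition is that the distances between neighbouring atoms of $\mu_{n,\delta}$ be proportional to the sums of their masses. If it holds, one can take $X=\theta$.

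For $\delta=0$, there are $n$ equidistant atoms of equal mass, and the condition holds. For $\delta>0$, neighbours at distance $\delta$ have total mass $\frac1n$. Neighbours at distance $1-\delta$ exist only for $n\ge2$ and have total mass $\frac1{n+1}$. The condition thus reads $n=1$ or $\delta/(1-\delta)=(n+1)/n$.

In these cases, take $\theta\sim\mu_{n,\delta}$ and $Y=\theta+W$. Let $X_t=\theta$ with probability $1-t$ and $X_t=2a+1-\theta$ with probability $t$, the choice being independent of $(\theta,W)$. The two ranges are disjoint, so $X_t$ determines $\theta$ and $\xi(X_t,Y)=x$. The masses and mid-ranks of $X_t$ depend continuously on $t\in[0,1]$. Hence $\rho(X_t,Y)$ moves continuously from $\sqrt{H_x}$ to $-\sqrt{H_x}$. For $n=1$, formula \eqref{eq:eta} gives $\sqrt{H_x}=\sqrt3(\delta-\delta^2/2)$. The point $x=\frac12$ corresponds to $(n,\delta)=(2,0)$ and agrees with $\delta=1$ in this formula.

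(ii) For $n=1$, the derivative of $\sqrt{H_x}-x$ with respect to $\delta$ is $(1-\delta)(\sqrt3-3\delta)$. So the concave function $x\mapsto\sqrt{H_x}-x$ has a local, hence global, maximum at $\delta=1/\sqrt3$. There $\rho=1-\frac{\sqrt3}6$ and $\xi=\frac12-\frac{\sqrt3}9$, and the maximum is attained by (i).
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec6}

It remains to find the lower boundary. By Lemma~\ref{lem1}(i), we have to maximise $\E(V-\widetilde V)^2-\lambda\,\E|V-\widetilde V|$ for $\lambda>0$. As in the transport argument of \cite{AR2}, we construct a dual function and a model that attains it. Here, however, the dual constraint comes from two-point conditional laws. Put
\[
 c(\ell):=\sqrt{(\ell^2-\lambda\ell)_+},\qquad\ell\ge0.
\]
This function is non-decreasing, vanishes on $[0,\lambda]$ and is concave on $[\lambda,\infty)$. The next proof uses the decomposition into two-point laws with equal means that is known from Skorokhod's embedding.

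\begin{lemma}\label{lem4}
Let $\psi\colon[-\frac12,\frac12]\to[0,\infty)$ be continuous with $\psi(u)+\psi(t)\ge c(|t-u|)$ for all $u,t$. Then every random variable $T$ with values in $[-\frac12,\frac12]$ satisfies
\[
 \E(T-T')^2-\lambda\,\E|T-T'|\le2\,\E\psi(T)^2.
\]
\end{lemma}

\begin{proof}
Let $m=\E T$ and $f(t):=2\psi(t)^2-2(t-m)^2+\lambda|t-m|$. We have $\E(T-T')^2=2\,\E(T-m)^2$ and, by Jensen's inequality, $\E|T-T'|\ge\E|T-m|$. So it suffices to show $\E f(T)\ge0$. As $f(m)\ge0$, we may assume that $e:=\E(T-m)_+=\E(m-T)_+$ is positive.

For $u<m<t$, put $\ell=t-u$ and $p=(t-m)/\ell$. Then
\begin{align*}
 pf(u)+(1-p)f(t)&=2\bigl(p\psi(u)^2+(1-p)\psi(t)^2\bigr)-2p(1-p)(\ell^2-\lambda\ell)\\
 &\ge2p(1-p)\bigl((\psi(u)+\psi(t))^2-c(\ell)^2\bigr)\ge0.
\end{align*}
The first inequality follows from $(p\psi(u)-(1-p)\psi(t))^2\ge0$ and $c(\ell)^2\ge\ell^2-\lambda\ell$. Thus $(t-m)f(u)+(m-u)f(t)\ge0$. Integrating over $\{u<m<t\}$ with respect to the law of $(T,T')$ gives $e\,\E[f(T)\ind_{\{T\ne m\}}]\ge0$. Together with $f(m)\ge0$, this proves the claim.
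\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\kappa\ge0$, and let $R,J,K$ be as in \eqref{eq:K}. Put
\[
 \lambda:=2\kappa K,\qquad\gamma(\alpha):=\cos\alpha+\sin\alpha,
\]
so that $\gamma^2=1+\sin2\alpha$ and $R^2=\kappa^2+\gamma^2$.

\emph{1) A pairing of the ranks.} For $\alpha\in[0,\frac\pi2]$, define
\[
 r(\alpha):=\frac12-K\int_\alpha^{\pi/2}\frac{\gamma(\beta)\cos\beta}{R(\beta)}\de\beta,\qquad
 s(\alpha):=r\bigl(\tfrac\pi2-\alpha\bigr),\qquad\ell:=r+s.
\]
Both $\gamma$ and $R$ are invariant under $\alpha\mapsto\frac\pi2-\alpha$. Hence $\int_0^{\pi/2}\gamma\cos\beta/R\de\beta=J$, so that $r_0:=r(0)=\frac12-KJ$. Since $J\le\frac12\int_0^{\pi/2}\gamma=1\le\kappa+\sqrt{1+\kappa^2}$, we have $r_0\ge0$. Moreover,
\begin{equation}\label{eq:rs}
 r'=\frac{K\gamma\cos\alpha}{R},\qquad s'=-\frac{K\gamma\sin\alpha}{R}.
\end{equation}
So $r$ increases strictly from $r_0$ to $\frac12$, and $s$ decreases strictly from $\frac12$ to $r_0$. Further, $\ell'=K\gamma\gamma'/R=KR'$ and $\ell(0)=1-KJ=K(\kappa+R(0))$. Consequently,
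\begin{equation}\label{eq:ell}
 \ell=K(\kappa+R)>\lambda,\qquad c(\ell)=K\gamma,\qquad c'(\ell)=\frac{\ell-\lambda/2}{c(\ell)}=\frac R\gamma.
\end{equation}

\emph{2) The extremal model.} Let $X$ take values in the disjoint union of $(0,\frac\pi2)$ and $[-r_0,r_0]$, with density $K\gamma^2/R$ on the first part and density $1$ on the second. The total mass is $2KJ+2r_0=1$. On the second part, let $T=X$. Given $X=\alpha$ in the first part, let
\[
 T=r(\alpha)\ \text{ with probability }\frac{\cos\alpha}{\gamma(\alpha)},\qquad
 T=-s(\alpha)\ \text{ with probability }\frac{\sin\alpha}{\gamma(\alpha)}.
\]
By \eqref{eq:rs}, $T$ is uniform on $[-\frac12,\frac12]$. Take $Y=V=T+\frac12$. Given $X=\alpha$, the distance $|V-\widetilde V|$ equals $\ell(\alpha)$ with probability $\sin2\alpha/\gamma^2$ and is zero otherwise. Hence
\[
 \E|V-\widetilde V|^j=K^{j+1}\int_0^{\pi/2}\frac{(\kappa+R)^j}{R}\sin2\alpha\de\alpha,\qquad j=1,2.
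\]
By Lemma~\ref{lem1}(i), this model has $(\xi,\eta)=(x_\kappa,y_\kappa)$.

\emph{3) The dual function.} Let $\psi$ be the even function on $[-\frac12,\frac12]$ with $\psi=0$ on $[0,r_0]$ and $\psi(r(\alpha))=K\sin\alpha$. Then $\psi$ is continuous and $\psi(s(\alpha))=K\cos\alpha$. We verify the hypothesis of Lemma~\ref{lem4}.

Since $c$ is non-decreasing and $|t-u|\le|t|+|u|$, it suffices to show $\psi(t)+\psi(u)\ge c(t+u)$ for $t,u\in[0,\frac12]$. Raising an argument from below $r_0$ to $r_0$ does not change $\psi$ and does not decrease $c$. We may therefore assume $t=r(\alpha)$ and $u=s(\beta)$. Fix $\beta$ and put
\[
 D(\alpha):=K\sin\alpha+K\cos\beta-c\bigl(r(\alpha)+s(\beta)\bigr).
\]
If $r(\alpha)+s(\beta)\le\lambda$, then $D(\alpha)\ge0$ trivially. By \eqref{eq:ell}, the remaining values of $\alpha$ form an interval containing $\beta$, and $D(\beta)=0$. On this interval, \eqref{eq:rs} and \eqref{eq:ell} give
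\[
 D'(\alpha)=r'(\alpha)\Bigl[c'\bigl(r(\alpha)+s(\alpha)\bigr)-c'\bigl(r(\alpha)+s(\beta)\bigr)\Bigr].
\]
The function $s$ is decreasing, and $c'$ is non-increasing on $(\lambda,\infty)$. Hence $D'\le0$ for $\alpha<\beta$ and $D'\ge0$ for $\alpha>\beta$. Thus $D\ge0$, as required.

\emph{4) The supporting line.} Now let $(X,Y)$ be arbitrary. Apply Lemma~\ref{lem4} to the conditional law of $V-\frac12$ given $X$, and take expectations. By Lemma~\ref{lem1}(i),
\begin{equation}\label{eq:dual}
 \frac{1-\eta}{6}-\lambda\,\frac{1-\xi}{3}\le2\int_{-1/2}^{1/2}\psi(t)^2\de t.
\end{equation}
The model of step 2 gives equality. Indeed, given $X=\alpha$, the left-hand side in Lemma~\ref{lem4} is $c(\ell)^2\sin2\alpha/\gamma^2=K^2\sin2\alpha$, and the right-hand side is
\[
 \frac{2K^2(\cos\alpha\sin^2\alpha+\sin\alpha\cos^2\alpha)}{\gamma}=K^2\sin2\alpha.
\]
On the part $[-r_0,r_0]$, both sides vanish. Therefore \eqref{eq:dual} is equivalent to
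\begin{equation}\label{eq:support}
 \eta\ge y_\kappa+4\kappa K\,(\xi-x_\kappa).
\end{equation}
In particular, $y_\kappa$ is the minimum of $\eta$ subject to $\xi=x_\kappa$, so it is determined by $x_\kappa$.

\emph{5) Conclusion.} For $\kappa=0$ we have $J=1$ and $K=\frac12$. Since $\int_0^{\pi/2}\gamma\sin2\alpha\de\alpha=\frac43$, this gives $(x_0,y_0)=(\frac14,0)$. For $\kappa>0$, inserting this point into \eqref{eq:support} and using $y_\kappa\ge0$ shows $x_\kappa\ge\frac14$. The map $\kappa\mapsto x_\kappa$ is continuous, and $0<1-x_\kappa\le6K^2\to0$ as $\kappa\to\infty$. Its range is therefore $[\frac14,1)$. So $L_x$ is well defined on this interval and is the minimum of $\eta$ subject to $\xi=x$.

For $x\le\frac14$, the minimum is $0$, because the convex set $\mathcal S$ contains $(0,0)$ and $(\frac14,0)$. For $\xi=1$, Lemma~\ref{lem1}(i) gives $V=\widetilde V$ almost surely and hence $\eta=1$. The maximum of $\eta$ subject to $\xi=x$ is $H_x$ by Section~\ref{sec5}. By convexity, $\mathcal S$ contains all values between $L_x$ and $H_x$. The statements on copulas and on triples follow from Lemma~\ref{lem2} and Lemma~\ref{lem1}(iii).
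\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AR1} J.~Ansari and M.~Rockel. The exact region and an inequality between Chatterjee's and Spearman's rank correlations. arXiv:2506.15897, 2025.
\bibitem{AR2} J.~Ansari and M.~Rockel. The exact Spearman rho--footrule region via optimal transport with applications to finite rankings, mixability, and Chatterjee's rank correlation. arXiv:2608.20176, 2026.
\bibitem{AC} M.~Azadkia and S.~Chatterjee. A simple measure of conditional dependence. \emph{Ann. Statist.} 49, 2021.
\bibitem{Ch} S.~Chatterjee. A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116, 2021.
\bibitem{DPZ} H.~Dette, A.~Pepelyshev and A.~Zhigljavsky. The BLUE in continuous-time regression models with correlated errors. \emph{Ann. Statist.} 47, 2019.
\bibitem{DSS} H.~Dette, K.~F. Siburg and P.~A. Stoimenov. A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40, 2013.
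\bibitem{Fr} R.~L. Frank. Minimizers for a one-dimensional interaction energy. \emph{Nonlinear Anal.} 216, 2022.
\bibitem{Lo} O.~Lopes. Uniqueness and radial symmetry of minimizers for a nonlocal variational problem. \emph{Commun. Pure Appl. Anal.} 18, 2019.
\bibitem{OR} J.~I. Orenday Lares and M.~Rockel. The exact region between Chatterjee's $\xi$ and Blomqvist's $\beta$. arXiv:2606.30033, 2026.
\bibitem{R1} M.~Rockel. On the exact region between Chatterjee's rank correlation and Spearman's footrule. arXiv:2509.07232, 2025.
\bibitem{R2} M.~Rockel. The exact region between Chatterjee's and Blest's rank correlations. arXiv:2603.09768, 2026.
\bibitem{R3} M.~Rockel. Kendall and Spearman bounds for Chatterjee's rank correlation under positive dependence. arXiv:2606.22074, 2026.
\bibitem{SPT} M.~Schreyer, R.~Paulin and W.~Trutschnig. On the exact region determined by Kendall's $\tau$ and Spearman's $\rho$. \emph{J. R. Stat. Soc. Ser. B} 79, 2017.
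\bibitem{SE} J.-H. Shih and T.~Emura. On the copula correlation ratio and its generalization. \emph{J. Multivariate Anal.} 182, 2021.
\bibitem{Si} K.~F. Siburg. Dependence measures as spectral risk measures. arXiv:2611.20028, 2026.
\end{thebibliography}

\end{document}
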